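\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\renewcommand\labelenumi{\textup{\alph{enumi})}}

\newcommand\rn{{\mathbb{R}^n}}
\newcommand\eps{\varepsilon}
\renewcommand\phi\varphi
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Strong Liouville theorem and Deny's theorem]{\bfseries The strong Liouville theorem for general Fourier multipliers and a converse of Deny's theorem}
\author{Claude}
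\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong Liouville theorem and Deny's representation of non-negative harmonic functions by exponentials are known for generators of L\'evy processes, that is, in the presence of a maximum principle. We determine when they hold without one. If the kernel of a Fourier multiplier operator $m(D)$ has an exponential moment, then $m(D)f=0$ has a non-constant non-negative solution below a submultiplicative weight $g\geq c(1+|x|^2)$ if, and only if, it has one of the form $1+\cos(\xi\cdot x)$, $e^{\eta\cdot x}$ or $x\cdot Qx$. For real multipliers of hypoelliptic type we characterize the validity of Deny's representation by the geometry of the zeros of $m$. For real elliptic differential operators of any order no growth condition is needed, and Deny's theorem has a converse: the representation holds exactly when the operator is a factor of a L\'evy generator. For arbitrary differential operators the Liouville criterion extends to solutions of order one, and to no larger order.
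\end{abstract}

\subjclass[2020]{\emph{Primary:} 35B53, 42B15. \emph{Secondary:} 31C35, 35B09, 35E20, 45E10, 60G51.}
\keywords{Fourier multiplier; strong Liouville property; Choquet--Deny theorem; signed kernel; mean value property; Harnack inequality; L\'evy process}

\maketitle

\noindent
A harmonic function on $\rn$ is constant as soon as it is bounded on one side:
\begin{gather*}
    f\geq 0 \;\&\; \Delta f=0 \implies f\equiv\textrm{const}.
\end{gather*}
This is the \textbf{strong Liouville property} of the Laplacian. The general principle behind it is Deny's theorem \cite{CD60,D60}. If a probability measure $\mu$ is not carried by a proper closed subgroup of $\rn$, then every non-negative solution of $f=f*\mu$ is a \textbf{mixture of exponentials},
\begin{gather}\label{eq:mix}
    f(x)=\int e^{\eta\cdot x}\,\rho(d\eta)\quad\text{a.e., for some measure }\rho\geq 0.
\end{gather}

For generators of L\'evy processes the theory is well developed. Bounded solutions were treated by Alibaud \emph{et al.}~\cite{ADEJ} and by Berger and Schilling \cite{BS}. The representation \eqref{eq:mix} was proved in \cite{BS} under a growth condition, and by Grzywny and Kwa\'snicki \cite{GK} in general. Berger, Schilling and Shargorodsky \cite{BSS} showed that the strong Liouville property holds precisely when the symbol has no real and no purely imaginary zeros apart from the origin. They also found that Liouville theorems with \emph{two-sided} bounds extend to general Fourier multipliers; see \cite{BSSS,GK,Kan} for further results of this kind. The one-sided theory, however, remained tied to the maximum principle. As noted in \cite[Section~4]{BSS}, the identity $\Delta^2|x|^2=0$ shows that the L\'evy criterion does not carry over. Positive solutions of differential equations of higher order were studied by Kondrat'ev, \`Eidel'man and Pletneva \cite{KE,PEK}, who obtained integral estimates for them. Convolution equations with signed kernels govern stationary particle systems, and Molchanov and Stucki \cite[Section~3]{MS} point out that there is no general description of their non-negative solutions.

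We develop the one-sided theory without any positivity assumption on the operator. Theorem~\ref{th:liouville} shows that quadratic forms, as in the example $\Delta^2$, are the \emph{only} new obstruction to the strong Liouville property. Theorem~\ref{th:deny} identifies the multipliers of hypoelliptic type for which Deny's theorem holds. Theorem~\ref{th:converse} shows that an elliptic operator of any order which satisfies Deny's theorem has a hidden maximum principle: all its solutions are harmonic for a L\'evy process with bounded jumps. Theorem~\ref{th:order} gives the sharp growth condition for arbitrary differential operators.

\begin{notation}
We write $m(D)\phi=\mathcal F^{-1}(m\widehat\phi)$, $\widetilde m(\xi)=m(-\xi)$ and $\Lambda(x)=(1+|x|^2)^{1/2}$; $B(x,r)$ is an open ball, and $L^1_g=\{k : gk\in L^1(\rn)\}$. The dot product is extended bilinearly to $\mathbb C^n$, and $Lk(\zeta)=\int e^{\zeta\cdot y}k(y)\,dy$ is the Laplace transform. The Gaussian $\Gamma_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t}$ has $L\Gamma_t(\zeta)=e^{t\zeta\cdot\zeta/2}$. The Hessian of $p$ is $p''$. Constants $C$ may change from line to line, and functions which agree a.e.\ are identified.
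\end{notation}

\section{The growth of non-negative solutions}\label{sec:growth}

We use the setting of \cite{BSS}. Let $g:\rn\to[1,\infty)$ be measurable, locally bounded and submultiplicative. After multiplying $g$ by a constant we have $g(x+y)\leq g(x)g(y)$, and $\log g(x)\leq C(1+|x|)$. The set
\begin{gather*}
    \Pi_g:=\{\eta\in\rn \mid e^{\eta\cdot x}\leq g(x)\text{ for all }x\}
\end{gather*}
is compact and convex. Replacing $x$ by $jx$ and letting $j\to\infty$, we see that a bound $e^{\eta\cdot x}\leq Cg(x)$ already implies $\eta\in\Pi_g$.

Let $m\in C(\rn)$ be such that $\widetilde m(D)$ maps $C_c^\infty(\rn)$ into $L^1_g$. In Sections~\ref{sec:growth} and~\ref{sec:liouville}, a \textbf{solution} is a measurable function $f$ with $|f|\leq Cg$ and $\langle f,\widetilde m(D)\phi\rangle=0$ for all $\phi\in C_c^\infty(\rn)$. The real parts of the functions $\widetilde m(D)\phi$ form a translation-invariant real vector space $Y\subset L^1_g$. A real function $f$ with $|f|\leq Cg$ is a solution if, and only if,
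\begin{gather}\label{eq:Y}
    \int f(x+y)k(y)\,dy=0\quad\text{for all }k\in Y,\ x\in\rn .
\end{gather}
The proofs of Theorems~\ref{th:growth} and \ref{th:liouville} use only \eqref{eq:Y}, so they apply equally to systems of equations.

Since $\widetilde m(D)$ commutes with convolution by test functions, the identity $L(\widetilde m(D)\phi)=p\,L\phi$ defines a continuous function $p$ on $\Pi_g+i\rn$ which does not depend on $\phi$. We have $p(i\xi)=m(\xi)$, so $p(\zeta)$ is the natural meaning of $m(-i\zeta)$. The function $e^{\zeta\cdot x}$ is a solution exactly when $p(\zeta)=0$. Set
\begin{gather*}
    V_g:=\{\eta\in\Pi_g\mid e^{\eta\cdot x}\text{ is a solution}\}=\{\eta\in\Pi_g\mid p(\eta)=0\}.
\end{gather*}

We need the following form of Wiener's theorem, see \cite[Theorem~9.3]{Ru} for $\beta=0$ and \cite[Theorem~7]{BSS} for $\beta\geq 0$.

\begin{theorem}\label{th:wiener}
If $|w|\leq C\Lambda^\beta$, $k\in L^1_{\Lambda^\beta}$ and $w*k=0$, then $\widehat k$ vanishes on $\supp\widehat w$.
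\end{theorem}

Our first result says that the growth of a non-negative solution is governed by the real zeros of $p$ alone.

\begin{theorem}\label{th:growth}
Let $f\geq 0$, $f\neq 0$, be a solution. Then $V_g\neq\emptyset$ and, with $H(x):=\max_{\eta\in V_g}\eta\cdot x$,
\begin{gather}\label{eq:growth}
    \int_{B(x,1)}f(y)\,dy\leq C_\eps\, e^{H(x)+\eps|x|}\quad\text{for all }\eps>0,\ x\in\rn .
\end{gather}
\end{theorem}

\begin{proof}
Take $\phi\in C_c^\infty(\rn)$ with $\phi\geq 1_{B(0,1)}$ and set $F(x):=\int f(x+y)\phi(y)\,dy$. This is a smooth solution which dominates the left side of \eqref{eq:growth}. Covering $\supp\phi$ by unit balls, we get
\begin{gather}\label{eq:grad}
    |\nabla F(x)|\leq C\sup\nolimits_{y\in\supp\phi}F(x+y).
\end{gather}
We double the variables, as is customary for viscosity solutions. Fix $\eta_0\in\rn$ and put
\begin{gather*}
    U(v):=\log\sup_{u\in\rn}\frac{F(u+v)}{g(u)}-\eta_0\cdot v .
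\end{gather*}
Since $F(u+v)\leq Cg(u)g(v)$, we have $-\infty<U(v)\leq C(1+|v|)$.

\emph{Step 1.} Let $0<\delta_j\to 0$, and let $v_j$ maximize $U(v)-\frac12\delta_j|v|^2$ up to an error of at most $1$. We claim that $\eta_j:=\eta_0+\delta_jv_j$ is a bounded sequence whose limit points lie in $V_g$.

Write $s_j(v)=\eta_0\cdot v+\frac12\delta_j|v|^2$. We can choose $u_j$ such that, with $x_j=u_j+v_j$,
\begin{gather*}
    \frac{F(u+v)}{g(u)e^{s_j(v)}}\leq e^2\,\frac{F(x_j)}{g(u_j)e^{s_j(v_j)}}\quad\text{for all }u,v\in\rn .
\end{gather*}
Let $F_j(y):=F(x_j+y)/F(x_j)$. The choices $(u,v)=(u_j+y,v_j)$, $(u_j,v_j+y)$ and $(u_j+y,v_j-y)$ give, in this order,
\begin{gather*}
    F_j(y)\leq e^2g(y),\qquad
    F_j(y)\leq e^2e^{\eta_j\cdot y+\delta_j|y|^2/2},\qquad
    e^{\eta_j\cdot y-\delta_j|y|^2/2}\leq e^2g(y).
\end{gather*}
By the third inequality, $(\eta_j)$ is bounded and every limit point $\eta$ is in $\Pi_g$. By the first inequality and \eqref{eq:grad}, we may pass to a subsequence along which $\eta_j\to\eta$ and $F_j\to F_\infty$ locally uniformly. By dominated convergence, $F_\infty$ is a solution. By the second inequality, $w(y):=e^{-\eta\cdot y}F_\infty(y)$ is bounded. It is also continuous and non-negative, $w(0)=1$, and
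\begin{gather*}
    \int w(x+y)\,e^{\eta\cdot y}k(y)\,dy=0\quad\text{for all }k\in Y,\ x\in\rn .
\end{gather*}
If $Lk(\eta)\neq0$ for some $k\in Y$, then $0\notin\supp\widehat w$ by Theorem~\ref{th:wiener}. This implies $\int w|\phi_1|^2=0$ for every Schwartz function $\phi_1$ whose Fourier transform is supported close enough to $0$, which is impossible if $\phi_1(0)\neq 0$. Hence $\eta\in V_g$. In particular, $V_g\neq\emptyset$.

\emph{Step 2.} Let $\sigma:=\limsup_{|v|\to\infty}U(v)/|v|$ and $r(\eta_0):=\max_{\eta\in V_g}|\eta-\eta_0|$. We show that $\sigma\leq r(\eta_0)$, and we may assume $\sigma>0$. Pick $z_j$ with $|z_j|\to\infty$ and $U(z_j)/|z_j|\to\sigma$, and use Step~1 with $\delta_j=\sigma/|z_j|$. Along a subsequence, $\delta_j|v_j|\to t\leq r(\eta_0)$. For every $\eps>0$,
\begin{gather*}
    U(z_j)-\tfrac12\delta_j|z_j|^2-1\leq U(v_j)-\tfrac12\delta_j|v_j|^2\leq C_\eps+(\sigma+\eps)|v_j|-\tfrac12\delta_j|v_j|^2 .
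\end{gather*}
Multiply by $\delta_j$, and let $j\to\infty$ and then $\eps\to0$. This gives $\frac12\sigma^2\leq\sigma t-\frac12t^2$, that is, $\sigma=t$.

Since $F(x)\leq g(0)e^{U(x)+\eta_0\cdot x}$, we have shown that
\begin{gather*}
    F(x)\leq C_{\eps,\eta_0}\exp\big(\eta_0\cdot x+(r(\eta_0)+\eps)|x|\big).
\end{gather*}
If $|\omega|=1$ and $\eta_0=-T\omega$, then $\eta_0\cdot\omega+r(\eta_0)\to H(\omega)$ as $T\to\infty$. So the open sets $\{\omega\mid\eta_0\cdot\omega+r(\eta_0)<H(\omega)+\eps\}$, $\eta_0\in\rn$, cover the unit sphere. A finite subcover yields \eqref{eq:growth} with $2\eps$ in place of $\eps$.
\end{proof}

\section{The strong Liouville theorem for Fourier multipliers}\label{sec:liouville}

\begin{theorem}[strong Liouville property]\label{th:liouville}
Let $m$ and $g$ be as in Section~\ref{sec:growth}, and assume one of the following:
\begin{enumerate}
\item $g\geq c\Lambda^2$, and $\widetilde m(D)$ also maps $C_c^\infty(\rn)$ into $L^1_{e^{a|x|}}$, for some $a,c>0$;
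\item $g$ is a constant multiple of $\Lambda^\beta$ for some $\beta\geq0$.
\end{enumerate}
Every non-negative solution is constant if, and only if, none of the functions
\begin{gather}\label{eq:three}
    1+\cos(\xi\cdot x),\qquad e^{\eta\cdot x},\qquad x\cdot Qx
\end{gather}
is a solution. Here $\xi,\eta\in\rn\setminus\{0\}$, and $Q\neq0$ is a symmetric positive semidefinite matrix.
\end{theorem}

Assumption a) holds automatically if $g(x)\geq ce^{a|x|}$. Theorem~\ref{th:growth} reduces the problem to sub-exponential solutions, and Theorem~\ref{th:wiener} deals with polynomially bounded ones. The next proposition closes the gap between the two.

\begin{proposition}\label{pr:gap}
Let $k\in L^1_{e^{a|x|}}$, $a>0$, be real, with $\int k=0$ and with a positive definite matrix $\int yy^\top k(y)\,dy$. Let $f\geq 0$ be measurable and $I(R):=\int_{B(0,R)}f$. Assume that $I(R)\leq C_\eps e^{\eps R}$ for every $\eps>0$, and that $\int f(x+y)k(y)\,dy=0$ for a.e.\ $x$. Then $I(R)\leq CR^n$ for $R\geq1$.
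\end{proposition}

The idea is that the low-frequency part of the semigroup generated by $k$ is positive up to exponentially small errors, and a sub-exponential $f$ cannot detect such errors.

The function $\theta:=Lk$ is holomorphic near $0$ and real at real points; $\theta(0)=0$, and $\theta''(0)$ is positive definite. By Taylor's formula there are $r\in(0,a)$ and $c\in(0,\frac12]$ with
\begin{gather}\label{eq:theta}
    \theta''(\eta)\geq 2c\,\mathrm{id},\qquad\re\theta(\eta+i\xi)\leq\theta(\eta)-c|\xi|^2\qquad\text{for }|\eta|\leq r,\ |\xi|\leq2r.
\end{gather}
Fix even functions $\chi\in C_c^\infty(B(0,2r))$ and $\kappa\in C_c^\infty(B(0,r))$ with values in $[0,1]$, such that $\chi=1$ on $B(0,r)$ and $\kappa=1$ on $B(0,r/2)$. If $E$ is holomorphic for $|\re\zeta|<a$ and real at real points, we define the real function
\begin{gather*}
    W[E](x):=(2\pi)^{-n}\int\chi(\xi)E(i\xi)e^{-i\xi\cdot x}\,d\xi .
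\end{gather*}
For $|\eta|\leq r$, Cauchy's theorem in the complex variable along $\eta$ gives
\begin{gather}\label{eq:deform}
    W[E](x)=(2\pi)^{-n}\int\chi(\xi)E(\zeta)e^{-\zeta\cdot x}\big(1-i\eta\cdot\nabla\kappa(\xi)\big)\,d\xi,\qquad\zeta=\kappa(\xi)\eta+i\xi,
\end{gather}
because the contour moves only where $\chi=1$. Put $w_{s,t}:=W[e^{s\theta+t\zeta\cdot\zeta/2}]$ for $s,t\geq0$.

Part b) of the next lemma is a saddle point argument of the kind used for the coefficients of large powers of analytic functions, see e.g.\ De Angelis \cite{DA}.

\begin{lemma}\label{le:saddle}
\begin{enumerate}
\item There are $M\geq1$ and $c_1,C>0$, independent of $s,t$, such that $|w_{s,t}|\leq C$ on $\rn$, and $|w_{s,t}(x)|\leq Ce^{-c_1(s+t)}$ if $|x|\geq M(s+t)$.
\item Let $h$ be entire and real on $\rn$, with $h(0)>0$. There is some $c_h>0$ such that $W[he^{s\theta}]\geq-e^{-c_hs}$ on $\rn$ for all large $s$.
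\end{enumerate}
\end{lemma}

\begin{proof}
a) The first bound follows from \eqref{eq:theta} with $\eta=0$. Choose $M$ such that $\theta(\eta)$ and $\frac12|\eta|^2$ are at most $(M-1)|\eta|$ for $|\eta|\leq r$. If $|x|\geq M(s+t)>0$, we use \eqref{eq:deform} with $\eta=rx/|x|$. The integrand is bounded by $C\exp\big(-(s+t)(r\kappa(\xi)+c|\xi|^2)\big)$, and $r\kappa(\xi)+c|\xi|^2\geq\min\{r,cr^2/4\}$.

b) Choose $\tau\in(0,r]$ such that $h>0$ on the real ball $\{|\eta|\leq\tau\}$. Given $x$ and $s$, let $\eta$ be the minimizer of $\ell(z):=\theta(z)-z\cdot x/s$ on this ball. Since $\ell(0)=0$ and $\ell''\geq2c\,\mathrm{id}$, we have $\ell(\eta)\leq-c|\eta|^2$, and $\ell(\kappa\eta)\leq0$ by convexity. With this $\eta$ and $E=he^{s\theta}$, the integrand in \eqref{eq:deform} is bounded by $C\exp\big(s\ell(\kappa\eta)-cs|\xi|^2\big)$. So the region $|\xi|\geq r/2$ contributes $O(e^{-csr^2/4})$.

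In the region $|\xi|<r/2$ we have $\kappa=1$. If $|\eta|=\tau$, it contributes $O(e^{-cs\tau^2})$. If $|\eta|<\tau$, then $x=s\nabla\theta(\eta)$, and the contribution is $(2\pi)^{-n}s^{-n/2}e^{s\ell(\eta)}$ times
\begin{gather*}
    \int_{|\xi|<r\sqrt s/2}h\big(\eta+\tfrac{i\xi}{\sqrt s}\big)\exp\Big(s\theta\big(\eta+\tfrac{i\xi}{\sqrt s}\big)-s\theta(\eta)-i\sqrt s\,\xi\cdot\nabla\theta(\eta)\Big)\,d\xi .
\end{gather*}
The integrand is bounded by $Ce^{-c|\xi|^2}$. As $s\to\infty$, the integral therefore tends to $h(\eta)\int e^{-\xi\cdot\theta''(\eta)\xi/2}\,d\xi>0$, uniformly for $|\eta|\leq\tau$. So its real part is positive for all $s\geq s_0$, where $s_0$ does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gap}]
For integers $s,t\geq0$ with $N:=s+t\geq1$ put
\begin{gather*}
    u(s,t):=\int_{|x|\leq3MN}f(x)w_{s,t}(x)\,dx .
\end{gather*}
We first show that there are $C,c_2>0$, independent of $s$ and $t$, with
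\begin{gather}\label{eq:incr}
    |u(s+1,t)-u(s,t)|\leq Ce^{-c_2(s+t)}.
\end{gather}
Let $\sigma\in[s,s+1]$. Comparing Fourier transforms, we see that $\partial_\sigma w_{\sigma,t}=k*w_{\sigma,t}$. Split $w_{\sigma,t}=w'+w''$, where $w'=w_{\sigma,t}1_{B(0,2MN)}$. By Lemma~\ref{le:saddle}a), $|w'|\leq C$ and $|w''|\leq Ce^{-c_1N}$. Thus
\begin{gather*}
    \bigg|\int_{|x|\leq3MN}f\,(k*w'')\bigg|\leq Ce^{-c_1N}I(3MN).
\end{gather*}
The equation and Fubini's theorem give $\int f\,(k*w')=0$, and so
\begin{gather*}
    \bigg|\int_{|x|\leq3MN}f\,(k*w')\bigg|=\bigg|\int_{|x|>3MN}f\,(k*w')\bigg|\leq C\int_{|y|>MN}|k(y)|\,I(3|y|)\,dy\leq Ce^{-aMN/2}.
\end{gather*}
Finally, the shell $3MN<|x|\leq3M(N+1)$ contributes at most $Ce^{-c_1N}I(6MN)$ to $u(s+1,t)$. Since $I$ is sub-exponential, \eqref{eq:incr} follows.

Consequently, $u(\infty,t):=\lim_{s\to\infty}u(s,t)$ exists and is finite for every $t\geq 0$, and
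\begin{gather}\label{eq:u0}
    u(0,t)\leq u(\infty,t)+C\quad\text{for all }t\geq1.
\end{gather}
Now fix $t$ and apply Lemma~\ref{le:saddle}b) to $h=2-e^{t\zeta\cdot\zeta/2}$. It gives $w_{s,t}\leq2w_{s,0}+e^{-c_hs}$ for large $s$. We multiply by $f$, integrate over $|x|\leq3M(s+t)$, and let $s\to\infty$. The integral of $fw_{s,0}$ over $3Ms<|x|\leq3M(s+t)$ tends to zero by Lemma~\ref{le:saddle}a). Hence $u(\infty,t)\leq2u(\infty,0)$, and \eqref{eq:u0} shows that $u(0,t)$ is bounded above.

Since $|w_{0,t}-\Gamma_t|\leq Ce^{-tr^2/4}$ for $t\geq1$, the integrals $\int_{|x|\leq3Mt}f\,\Gamma_t$ are bounded as well. As $f\geq0$, this yields $I(\sqrt t)\leq Ct^{n/2}$ for all $t\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:liouville}]
The functions \eqref{eq:three} are non-negative and non-constant, so the condition is necessary. Assume that none of them is a solution, and let $f\geq0$, $f\neq0$, be a solution.

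By Theorem~\ref{th:growth}, $V_g=\{0\}$ and $I(R)=\int_{B(0,R)}f$ is sub-exponential. In particular, constants are solutions, and $\int k=0$ for all $k\in Y$. If $\xi\neq0$ were a common zero of the $\widehat k$, $k\in Y$, then $1+\cos(\xi\cdot x)$ would be a solution. So the origin is the only common zero.

\emph{Case} a). The matrices $\int yy^\top k(y)\,dy$, $k\in Y$, form a vector space. Suppose it misses the open cone of positive definite matrices. By the separation theorem it is then orthogonal to a positive semidefinite $Q\neq0$, and $x\cdot Qx$ is a solution. This is excluded, so some $k\in Y$ satisfies the assumptions of Proposition~\ref{pr:gap}, and $I(R)\leq CR^n$.

For $0\leq\phi\in C_c^\infty(\rn)$, the solution $F=f*\phi$ is therefore polynomially bounded. By Theorem~\ref{th:wiener}, $\supp\widehat F\subset\{0\}$, so $F$ is a polynomial. A non-negative polynomial with $\int_{B(0,R)}F=O(R^n)$ is constant. Since $\phi$ is arbitrary, $f$ is constant.

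\emph{Case} b). By Theorem~\ref{th:wiener}, $f$ is a polynomial. Its translates span a finite-dimensional space $X$ of solutions, and $1\in X$. Let $Y_X$ be the space of real test functions orthogonal to $X$. Since $\dim X<\infty$, every real continuous function orthogonal to $Y_X$ belongs to $X$. Thus no $x\cdot Qx$ as in \eqref{eq:three} is orthogonal to $Y_X$. As in case a), we find $k\in Y_X$ to which Proposition~\ref{pr:gap} applies. So $I(R)\leq CR^n$, and $f$ is constant.
\end{proof}

For a single operator which maps real functions to real functions the criterion can be read off the symbol.

\begin{corollary}\label{co:symbol}
Let $n\geq2$, $g(x)\geq ce^{a|x|}$ with $a,c>0$, $m(-\xi)=\overline{m(\xi)}$ and $m(0)=0$. Every non-negative solution is constant if, and only if,
\begin{gather}\label{eq:zeros}
    \{\xi\in\rn\mid m(\xi)=0\}=\{0\}=\{\eta\in\Pi_g\mid m(-i\eta)=0\}
\end{gather}
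and the Hessian $m''(0)$ is positive or negative definite.
\end{corollary}

\begin{proof}
Condition \eqref{eq:zeros} says that the first two functions in \eqref{eq:three} are not solutions. If it holds, then $0$ is an isolated zero of the real analytic function $p$, so $\nabla p(0)=0$ because $n\geq2$. In this case $x\cdot Qx$ is a solution exactly when $\tr(Qp''(0))=0$. No such $Q$ exists if, and only if, $p''(0)=-m''(0)$ is definite.
\end{proof}

Condition \eqref{eq:zeros} is the criterion of \cite[Section~4]{BSS} for L\'evy generators. For them it implies that $m''(0)$ is definite.

\begin{example}\label{ex:first}
\begin{enumerate}
\item The operator $\Delta+\partial_1^6+\dots+\partial_n^6$ satisfies the conditions of Corollary~\ref{co:symbol}. The operator $\Delta^2$ satisfies \eqref{eq:zeros}, but its symbol has Hessian zero at the origin.

\item One might expect that \eqref{eq:zeros} forces non-negative solutions to be polynomials. This is false even for the elliptic operator $\partial_1^2\partial_2^2+\Delta^4$ on $\mathbb R^2$ and $g(x)=e^{|x|}$.

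\emph{Indeed:} Let $J$ integrate twice from $0$ in each variable. Since $J\Delta^4$ lowers the degree of a polynomial, $f_j:=\sum_{l\geq0}(-J\Delta^4)^l(x_1^{2j}+x_2^{2j})$ is a polynomial solution with leading part $x_1^{2j}+x_2^{2j}$. It is bounded below. If $\eps_j>0$ decreases fast enough, then $\sum_{j\geq1}\eps_j(f_j-\inf f_j)$ is a non-negative solution, and it grows faster than every polynomial.
\end{enumerate}
\end{example}

\section{Deny's theorem for Fourier multipliers}\label{sec:deny}

We now allow exponential solutions and ask whether they generate all non-negative solutions. Let $n\geq2$ and $m(\xi)=p(i\xi)$, where $p$ is entire, real on $\rn$, and $p(0)=0$. We assume that $m$ is of \textbf{hypoelliptic type}: for every $a>0$ there is some $N$ such that
\begin{gather}\label{eq:hypo}
    |\zeta|^{-N}\leq|p(\zeta)|\leq|\zeta|^N\quad\text{if }|\re\zeta|\leq a\text{ and }|\zeta|\geq N.
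\end{gather}
This holds for hypoelliptic differential operators. It also holds for the Choquet--Deny equation $f=f*k_0$ with a compactly supported, integrable, \emph{signed} kernel $k_0$. Put $V:=\{\eta\in\rn\mid p(\eta)=0\}$. The assumption $0\in V$ is only a normalization. If $V=\emptyset$, Theorem~\ref{th:growth} leaves no non-negative solution but $0$; otherwise we can multiply all solutions by an exponential.

Consider the space of smooth functions all of whose derivatives decay faster than every exponential. It contains $C_c^\infty(\rn)$ densely, and a contour shift shows that $\widetilde m(D)$ acts continuously on it. So Section~\ref{sec:growth} applies with $g(x)=e^{a|x|}$ for every $a$, and in this section a solution may have any exponential growth. The kernel $k:=\widetilde m(D)\Gamma_1$ has $Lk=p\,e^{\zeta\cdot\zeta/2}$, and $\int f(x+y)k(y)\,dy=0$ for every solution $f$ and all $x$.

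\begin{theorem}[Deny's representation]\label{th:deny}
The following assertions are equivalent:
\begin{enumerate}
\item every non-negative solution is a mixture of exponentials;
\item a continuous non-negative solution which has a zero vanishes identically;
\item one of the following two conditions holds:
\begin{itemize}
\item[\textup{(i)}] the origin is the only zero of $p$ in $\rn\cup i\rn$, and $p''(0)$ is definite;
\item[\textup{(ii)}] $V$ is the boundary of a closed convex set $K$ with interior points, $\nabla p\neq0$ on $V$, the Gaussian curvature of $V$ vanishes nowhere, and all zeros of $p$ in $K+i\rn$ lie in $V$.
\end{itemize}
\end{enumerate}
In case \textup{(i)} all non-negative solutions are constant.
\end{theorem}

We need some preparations for case (ii). Changing the sign of $p$, we may assume that $p<0$ in the interior of $K$. The outer normal $\omega(\eta):=\nabla p(\eta)/|\nabla p(\eta)|$ maps $V$ homeomorphically onto an open subset of the unit sphere. Define the smoothed Green function
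\begin{gather*}
    G(x):=-(2\pi)^{-n}\int_{\rn}\frac{e^{\zeta\cdot\zeta/2}}{p(\zeta)}\,e^{-\zeta\cdot x}\,d\xi,\qquad\zeta=\eta+i\xi,\quad\eta\in\operatorname{int}K .
\end{gather*}
By \eqref{eq:hypo} and Cauchy's theorem, $G$ does not depend on $\eta$. It is real, and
\begin{gather}\label{eq:G}
    k*G=-\Gamma_2,\qquad|G(x)|\leq C_\eta e^{-\eta\cdot x}\quad\text{for every }\eta\in\operatorname{int}K.
\end{gather}
The next lemma is an analogue of the asymptotic formula of Ney and Spitzer \cite{NS} for random walks. We write $V_a:=\{\eta\in V\mid|\eta|\leq a\}$.

\begin{lemma}\label{le:green}
Assume \textup{(ii)} and let $a>0$. There is a continuous function $c>0$ on $V$ such that, with $\omega=\omega(\eta)$ and $\gamma(r\omega):=c(\eta)r^{-(n-1)/2}e^{-r\eta\cdot\omega}$,
\begin{gather*}
    G(r\omega-y)=\gamma(r\omega)\big(e^{\eta\cdot y}+o(1)\,e^{(a+2)|y|}\big)\quad\text{as }r\to\infty,
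\end{gather*}
uniformly for $\eta\in V_a$ and $y\in\rn$.
\end{lemma}

\begin{proof}
By compactness of $V_a$, all constants below can be chosen independently of $\eta$. Rotate so that $\omega=e_1$, and write $\zeta=(\zeta_1,\zeta')$. Near $\eta$ the zeros of $p$ form a graph $\zeta_1=\Phi(\zeta')$. By convexity and the curvature assumption, there is a positive definite matrix $B$ with
\begin{gather}\label{eq:Phi}
    \Phi(\eta'+i\xi')=\eta_1+\tfrac12\xi'\cdot B\xi'+O(|\xi'|^3).
\end{gather}
We restrict the graph to a neighbourhood in which $\re\Phi(\eta'+i\xi')\geq\eta_1+c_0|\xi'|^2$ with $c_0>0$.

The only zero of $p$ on $\eta+i\rn$ is $\eta$. Together with \eqref{eq:hypo}, this gives some $\tau\in(0,1)$ such that $\eta-\tau e_1\in\operatorname{int}K$ and all zeros with $|\re\zeta_1-\eta_1|\leq\tau$ and $\zeta'=\eta'+i\xi'$ lie on the graph. Choose $b>0$ so small that $\Phi(\eta'+i\xi')$ is defined and within $\tau/2$ of $\eta_1$ for $|\xi'|\leq b$. Put $\tau_1:=\min\{\tau,c_0b^2/2\}$.

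Write $G(re_1-y)$ as an integral over $\re\zeta=\eta-\tau e_1$. The numerator is $u(\zeta)e^{-r\zeta_1}$ with $u(\zeta)=e^{\zeta\cdot\zeta/2+\zeta\cdot y}$, and
\begin{gather*}
    |u(\zeta)|+|\nabla u(\zeta)|\leq Ce^{(a+2)|y|}e^{-|\im\zeta|^2/4}\quad\text{for }|\re\zeta|\leq a+1.
\end{gather*}
For fixed $\xi'$ we move the line of integration in $\zeta_1$. If $|\xi'|>b$, we move it to $\re\zeta_1=\eta_1+\tau_1$ and meet no pole. If $|\xi'|\leq b$, we move it to $\re\zeta_1=\eta_1+\tau$ and cross one simple pole. On the new contours $1/p$ is polynomially bounded. Hence
\begin{gather*}
    G(re_1-y)=(2\pi)^{1-n}\int_{|\xi'|\leq b}\frac{u}{\partial_1p}\big(\Phi(\zeta'),\zeta'\big)\,e^{-r\Phi(\zeta')}\,d\xi'+O\big(e^{(a+2)|y|-r(\eta_1+\tau_1)}\big).
\end{gather*}
We rescale $\xi'$ by $r^{-1/2}$ and use \eqref{eq:Phi}. The claim follows with $c(\eta)=(2\pi)^{-(n-1)/2}(\det B)^{-1/2}e^{|\eta|^2/2}/|\nabla p(\eta)|$.
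\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:deny}]
a)$\Rightarrow$b): A non-zero mixture which is finite a.e.\ is convex, continuous and strictly positive.

b)$\Rightarrow$c): Suppose that $p(\zeta)=0$ and that $\re\zeta=\sum\lambda_j\eta_j$ is a convex combination of points $\eta_j\in V$ with $\lambda_j>0$. The solution $\sum\lambda_je^{\eta_j\cdot x}-\re e^{\zeta\cdot x}$ is non-negative and vanishes at $0$, so it vanishes identically. This forces $\zeta=\eta_j$ for all $j$. Thus all zeros of $p$ in $\conv V+i\rn$ lie in $V$, and every point of $V$ is an extreme point of $\conv V$.

For $\eta\in V$ and real $v\neq0$, the function $(v\cdot x)^2e^{\eta\cdot x}$ cannot be a solution. This means that
\begin{gather}\label{eq:curv}
    v\cdot\nabla p(\eta)=0\implies v\cdot p''(\eta)v\neq0 .
\end{gather}
If $V=\{0\}$, then $\nabla p(0)=0$ because $n\geq2$, and (i) follows.

Otherwise, given $\eta\in V$, pick $v\neq0$ with $\eta+v\in V$. By b), $e^{\eta\cdot x}(e^{v\cdot x}-1-v\cdot x)$ is not a solution, so $\nabla p(\eta)\neq0$. Hence $V$ is a closed smooth hypersurface. It contains no segment, so $K:=\overline{\conv V}$ has interior points and $V\subset\partial K$. By invariance of domain, $V$ is open in $\partial K$. The boundary of a convex set with interior points in $\rn$, $n\geq2$, is connected unless the set is a slab, and a slab is excluded because $V$ contains no segment. Therefore $V=\partial K$ and $K=\conv V$. The curvature does not vanish by \eqref{eq:curv}, and (ii) holds.

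c)$\Rightarrow$a): Case (i) is covered by Corollary~\ref{co:symbol}. Assume (ii), and let $f\neq0$ be a solution with $0\leq f\leq Ce^{a|x|}$. Then \eqref{eq:growth} holds with $H(x)=\max_{\eta\in V_a}\eta\cdot x$. We claim that for finite sums with real coefficients
\begin{gather}\label{eq:positive}
    h(\eta):=\sum_jc_je^{\eta\cdot y_j}>0\ \text{ on }V_{a+1}\implies T(h):=\sum_jc_j(f*\Gamma_2)(y_j)\geq0 .
\end{gather}

Put $G_h:=\sum_jc_jG(\cdot-y_j)$ and $\Omega:=\omega(V_{a+1})$. Let $\omega$ be a unit vector outside the open set $\omega(V\cap B(0,a+1))$. Then $\omega$ is not the normal at a point of $V_a$, so $\eta\cdot\omega>H(\omega)$ for some $\eta\in\operatorname{int}K$. By compactness and \eqref{eq:G}, there are $\delta,A>0$ such that
\begin{gather}\label{eq:off}
    |G_h(x-y)|\leq Ce^{-H(x)-\delta|x|+A|y|}\quad\text{if }x/|x|\notin\Omega.
\end{gather}
Combining this with Lemma~\ref{le:green}, used with $a+1$ in place of $a$, we get $|G_h|\leq Ce^{-H}$ on $\rn$.

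For $0<\eps<1$ let $e_\eps(x):=e^{-\eps|x|}$ and
\begin{gather*}
    \mu_\eps(x):=\int k(y)\big(e_\eps(x-y)-e_\eps(x)\big)G_h(x-y)\,dy=k*(e_\eps G_h)(x)-e_\eps(x)\,(k*G_h)(x).
\end{gather*}
Because of \eqref{eq:growth} we may use Fubini's theorem, which gives $\int f\,\big(k*(e_\eps G_h)\big)=0$. By \eqref{eq:G},
\begin{gather}\label{eq:flux}
    \sum_jc_j\int f(x)e_\eps(x)\Gamma_2(x-y_j)\,dx=\int f(x)\mu_\eps(x)\,dx .
\end{gather}

Let $x=r\omega$ with $\omega=\omega(\eta)$ and $\eta\in V_{a+1}$. Then
\begin{gather*}
    e_\eps(x-y)-e_\eps(x)=\eps\,e_\eps(x)\Big(\omega\cdot y+O\big((\eps+r^{-1})e^{2|y|}\big)\Big).
\end{gather*}
Moreover, $\int(\omega\cdot y)e^{\eta\cdot y}k(y)\,dy=\omega\cdot\nabla Lk(\eta)=e^{|\eta|^2/2}|\nabla p(\eta)|$. Lemma~\ref{le:green} now yields
\begin{gather*}
    \mu_\eps(x)=\eps\,e_\eps(x)\gamma(x)\Big(h(\eta)e^{|\eta|^2/2}|\nabla p(\eta)|+o(1)+O(\eps)\Big),
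\end{gather*}
where $o(1)\to0$ as $r\to\infty$, uniformly in $\eta$ and $\eps$. So there is some $R$ such that, for all small $\eps$, we have $\mu_\eps(x)\geq0$ if $|x|\geq R$ and $x/|x|\in\Omega$.

For all other $x$ we use $|e_\eps(x-y)-e_\eps(x)|\leq\eps|y|$ together with \eqref{eq:G} and \eqref{eq:off}, and obtain $|\mu_\eps(x)|\leq C\eps e^{-H(x)-\delta|x|}$. By \eqref{eq:growth}, the right side of \eqref{eq:flux} is at least $-C\eps$. Letting $\eps\to0$ proves \eqref{eq:positive}.

The sums $h$ form a vector space which contains the constants. By \eqref{eq:positive}, $T$ defines a positive functional on their restrictions to the compact set $V_{a+1}$. The theorems of Hahn--Banach and Riesz give a measure $\rho_0\geq0$ on $V_{a+1}$ with $(f*\Gamma_2)(y)=\int e^{\eta\cdot y}\rho_0(d\eta)$. Let $f_0(x):=\int e^{\eta\cdot x-|\eta|^2}\rho_0(d\eta)$. Then $(f-f_0)*\Gamma_2=0$, which says that the Laplace transform of $(f-f_0)\Gamma_2$ vanishes. Hence $f=f_0$.
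\end{proof}

\begin{example}\label{ex:second}
The operator $(\Delta+\partial_1)(5+\Delta^2)$ satisfies (ii), where $K$ is the closed ball with centre $-e_1/2$ and radius $1/2$. Indeed, at a zero $\eta+i\xi$ of the first factor we have $|\eta+e_1/2|^2=\frac14+|\xi|^2$. At a zero of the second factor we have $|\eta|=|\xi|$ and $2|\eta\cdot\xi|=\sqrt5$, so $|\eta|>1$ and $\eta\notin K$.
\end{example}

\section{The strong Liouville theorem beyond exponential growth}\label{sec:order}

From now on $m=P$ is a polynomial, $p(\zeta)=P(-i\zeta)$ and $P(D)=p(\nabla)$. No growth condition is needed to define the equation, and a solution is any locally integrable $f$ with $P(D)f=0$ in the sense of distributions.

Part a) of the following lemma is an $L^1$-estimate of the type going back to \cite{KE,PEK}, and we claim no novelty for it.

\begin{lemma}\label{le:harnack}
\begin{enumerate}
\item If $P$ is elliptic, there are $0<r_1<r_2<1$ and $C$ such that every real solution which is non-negative on $B(x,1)$ satisfies
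\begin{gather}\label{eq:doubling}
    \int_{B(x,r_2)}f\leq C\int_{B(x,r_1)}f .
\end{gather}
\item If the set of real zeros of $p$ is bounded, there are $\eps>0$, $0<r_1<r_2$ and $C$ such that \eqref{eq:doubling} holds for all $x$ and every solution $f\geq0$ with $\int_{B(0,R)}f=O(\exp R^{1+\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the real polynomial which equals $|p|^2$ on $\rn$. Denote by $d$ its degree and by $q_d$ its principal part. Since $p$ divides $q$, we have $q(\nabla)f=0$. In both cases we find a function $w$ with $\int f(x+y)\,q(-\nabla)w(y)\,dy=0$ such that $q(-\nabla)w$ is continuous, non-negative for $|y|\geq r_1$, and strictly positive for $r_1\leq|y|\leq r_2$. This implies \eqref{eq:doubling}.

a) Take $w(y)=(1-|y|^2)_+^{d+1}$, which belongs to $C_c^d(\rn)$. In the unit ball,
\begin{gather*}
    q(-\nabla)w(y)=(d+1)!\,q_d(2y)(1-|y|^2)+O\big((1-|y|^2)^2\big).
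\end{gather*}
By ellipticity this is positive near the unit sphere.

b) By the Tarski--Seidenberg theorem, see \cite[Appendix~A.2]{H2}, there are $c,N>0$ with $q(\eta)\geq c|\eta|^{-N}$ for large $|\eta|$. Choose $\eps>0$ with $2\eps(N+d)<1$, and take $w=e^{-S}$ with $S=\Lambda^{1+2\eps}$. For large $|y|$, $|\nabla S|$ is comparable to $|y|^{2\eps}$, and all derivatives of $S$ of order at least two are $O(|y|^{2\eps-1})$. Therefore
\begin{gather*}
    e^Sq(-\nabla)e^{-S}=q(\nabla S)+O(|y|^{2\eps d-1})\geq c'|y|^{-2\eps N}-C|y|^{2\eps d-1}>0
\end{gather*}
for large $|y|$. The growth condition on $f$ allows us to approximate $w$ by test functions.
\end{proof}

If we iterate \eqref{eq:doubling} along the segment from $0$ to $x$, in steps of length at most $r_2-r_1$, we obtain
\begin{gather}\label{eq:iterate}
    \int_{B(x,r_1)}f\leq Ce^{C|x|}\int_{B(0,r_1)}f .
\end{gather}
In case a) this only requires that $f\geq0$ on $B(0,|x|+1)$.

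\begin{theorem}\label{th:order}
Let $P$ be a polynomial with complex coefficients such that none of the functions \eqref{eq:three} solves $P(D)f=0$.
\begin{enumerate}
\item If $P$ is elliptic, then every non-negative solution is constant.
\item In general, a non-negative solution is constant if $\int_{B(0,R)}f=O(\exp R^{1+\eps})$ for all $\eps>0$.
\end{enumerate}
The order one in \textup{b)} is sharp: for each $\eps>0$ there is such a $P$ on $\mathbb R^2$ which admits a non-constant solution with $0<f(x)\leq C\exp|x|^{1+\eps}$.
\end{theorem}

\begin{proof}
The polynomial $p$ has no real zeros outside the origin. By Lemma~\ref{le:harnack} and \eqref{eq:iterate}, $f*\phi$ is exponentially bounded for $0\leq\phi\in C_c^\infty(\rn)$. It is constant by Theorem~\ref{th:liouville}. This proves a) and b).

For the last assertion take an odd integer $l>1/\eps$ and
\begin{gather*}
    p(\zeta)=(\zeta_1^2+\zeta_2^2)(1+\zeta_1^{2l}\zeta_2^2)(1+\zeta_1^2\zeta_2^{2l}).
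\end{gather*}
The origin is the only zero of $p$ in $\mathbb R^2\cup i\mathbb R^2$, and $p''(0)=2\,\mathrm{id}$. So none of the functions \eqref{eq:three} is a solution. With $\delta=3^{-l-2}$ and $J\in\mathbb N$ put
\begin{gather*}
    f(x):=\sum_{j\geq J}e^{-\delta j^{l+1}}\big(\cosh(jx_1)\cos(j^{-l}x_2)+\cosh(jx_2)\cos(j^{-l}x_1)\big).
\end{gather*}
Each term is a solution, and the series converges locally uniformly. With $r:=\max\{|x_1|,|x_2|\}$ we have $|f(x)|\leq C\exp(Cr^{1+1/l})$.

In the terms with $j\geq r^{1/l}$ both cosines are at least $\frac12$. Thus $f(x)>0$ if $r\leq J^l$. If $r>J^l$, there is an index $j\in[2r^{1/l},3r^{1/l}]$, and its term is at least $\frac14\exp(\frac53r^{1+1/l})$. The terms with $j<r^{1/l}$ have total modulus at most $C_0\exp(r^{1+1/l})$, where $C_0$ does not depend on $J$. For large $J$, the function $f$ is therefore positive and unbounded.
\end{proof}

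The function $f$ is already annihilated by the product of the last two factors of $p(\nabla)$, whose symbols have no real zeros. So an equation with constant coefficients can have a positive solution without having a positive exponential solution.

\section{Mean values and L\'evy generators}\label{sec:levy}

The operators in Examples~\ref{ex:first}a) and \ref{ex:second} which satisfy Deny's theorem have order six, so they do not generate Markov processes. We show that, nevertheless, a Markov process is always present. We use two known results.

The first is \cite[Lemma~7.3.7 and Theorem~7.3.2]{H1}. Let $\nu$ be a distribution with compact support and $\psi(\xi):=\langle\nu,e^{i\xi\cdot y}\rangle$. If $\nu$ annihilates all exponential-polynomial solutions of $P(D)f=0$, then $\psi/P$ is entire. If $\psi/P$ is entire, then $\nu=P(-D)v$ for a distribution $v$ supported in the convex hull of $\supp\nu$.

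The second is Deny's theorem for L\'evy generators \cite[Theorem~1.3]{GK}. If $\psi$ is the characteristic exponent of a L\'evy process and $\psi(\xi)\neq0$ for real $\xi\neq0$, then every non-negative weak solution of $\psi(D)f=0$ is a mixture of exponentials.

\begin{theorem}[converse of Deny's theorem]\label{th:converse}
Let $P(D)=p(\nabla)$ be an elliptic operator of any order on $\rn$, $n\geq2$, where $p$ has real coefficients and $p(0)=0$. The following assertions about real solutions on $\rn$ are equivalent:
\begin{enumerate}
\item every non-negative solution is a mixture of exponentials;
\item $p$ satisfies condition \textup{(i)} or \textup{(ii)} of Theorem~\ref{th:deny};
\item \textup{(Harnack inequality)} there are $R\geq1$ and $C>0$ such that $\int_{B(0,1)}f\leq Cf(0)$ for every solution which is non-negative on $B(0,R)$;
\item \textup{(mean value property)} there is a compactly supported probability measure $\mu$, which dominates a positive multiple of Lebesgue measure on $B(0,1)$, such that every solution satisfies
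\begin{gather*}
    f(x)=\int f(x+y)\,\mu(dy)\quad\text{for all }x\in\rn;
\end{gather*}
\item there is a L\'evy process with bounded jumps whose characteristic exponent $\psi$ has no real zero except the origin, and for which $\psi/P$ is an entire function.
\end{enumerate}
\end{theorem}

\begin{proof}
Solutions are smooth, and interior elliptic estimates bound their derivatives locally by their $L^1$-norm on a larger set.

a)$\Leftrightarrow$b): By \eqref{eq:iterate}, all non-negative solutions are exponentially bounded. So this is Theorem~\ref{th:deny}.

a)$\Rightarrow$c): If c) fails, there are solutions $f_j$ with $f_j\geq0$ on $B(0,j)$, $\int_{B(0,1)}f_j=1$ and $f_j(0)<1/j$. By \eqref{eq:iterate} they are bounded in $L^1_{\mathrm{loc}}$. A subsequence converges locally uniformly to a non-negative solution $f$ with $f(0)=0$ and $\int_{B(0,1)}f=1$. Such an $f$ is not a mixture of exponentials.

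c)$\Rightarrow$d): The restrictions of the solutions to $\overline{B(0,R)}$ form a space of continuous functions which contains the constants. On this space $f\mapsto f(0)-C^{-1}\int_{B(0,1)}f$ is a positive functional. It is therefore represented by a measure $\mu_0\geq0$ on $\overline{B(0,R)}$. Put $\mu:=\mu_0+C^{-1}1_{B(0,1)}\,dx$. Then $f(0)=\int f\,d\mu$ for all solutions, and $f=1$ shows that $\mu$ has mass one. Translation invariance gives d).

d)$\Rightarrow$e): The function $\psi(\xi)=\int(1-e^{i\xi\cdot y})\,\mu(dy)$ is the exponent of a compound Poisson process with bounded jumps, and $\re\psi(\xi)>0$ for real $\xi\neq0$. Since $p$ is real, $\delta_0-\mu$ annihilates the complex solutions as well. Hence $\psi/P$ is entire.

e)$\Rightarrow$a): As the jumps are bounded, $\psi(D)f(x)=\langle\nu,f(x+\cdot)\rangle$ for a distribution $\nu$ with compact support. We have $\nu=P(-D)v$ with a compactly supported $v$. So every solution of $P(D)f=0$ solves $\psi(D)f=0$, and a) follows from Deny's theorem for L\'evy generators.
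\end{proof}

\begin{remark}
\begin{enumerate}
\item Since $\delta_0-\mu=P(-D)v$ with $\supp v\subset\overline{B(0,R)}$, the mean value property at $x$ holds for all solutions defined near $\overline{B(x,R)}$. This gives a maximum principle in every bounded open set: a solution which is continuous up to the boundary attains its maximum within distance $R$ of the boundary. Indeed, a maximum point $x$ at a greater distance is the centre of a unit ball of maximum points. For example, this applies to $\Delta+\partial_1^6+\dots+\partial_n^6$.

\item Two questions are not settled here. Theorem~\ref{th:liouville} covers kernels without an exponential moment only for polynomial weights. For non-elliptic $P$, Theorem~\ref{th:order} shows that the functions \eqref{eq:three} do not suffice to decide the strong Liouville property for solutions of unrestricted growth, and we have no criterion for that case.
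\end{enumerate}
\end{remark}

\begin{thebibliography}{99}
\bibitem{ADEJ} N.~Alibaud, F.~del Teso, J.~Endal, E.R.~Jakobsen: The Liouville theorem and linear operators satisfying the maximum principle. \emph{J. Math. Pures Appl.} \textbf{142} (2020), 229--242.

\bibitem{BS} D.~Berger, R.L.~Schilling: On the Liouville and strong Liouville properties for a class of non-local operators. \emph{Math. Scand.} \textbf{128} (2022), 365--388.

\bibitem{BSS} D.~Berger, R.L.~Schilling, E.~Shargorodsky: The Liouville theorem for a class of Fourier multipliers and its connection to coupling. \emph{Bull. Lond. Math. Soc.} \textbf{56} (2024); arXiv:2211.08929.

\bibitem{BSSS} D.~Berger, R.L.~Schilling, E.~Shargorodsky, T.~Sharia: An extension of the Liouville theorem for Fourier multipliers to sub-exponentially growing solutions. \emph{J. Spectr. Theory} \textbf{14} (2024), 665--695.

\bibitem{CD60} G.~Choquet, J.~Deny: Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} \textbf{250} (1960), 799--801.

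\bibitem{DA} V.~De Angelis: Asymptotic expansions and positivity of coefficients for large powers of analytic functions. \emph{Int. J. Math. Math. Sci.} (2003), 1003--1025.

\bibitem{D60} J.~Deny: Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{S\'eminaire Brelot--Choquet--Deny} \textbf{4} (1959/60), exp.~5.

\bibitem{GK} T.~Grzywny, M.~Kwa\'snicki: Liouville's theorems for L\'evy operators. \emph{Math. Ann.} \textbf{391} (2025); arXiv:2301.08540.

\bibitem{H1} L.~H\"ormander: \emph{The Analysis of Linear Partial Differential Operators I}. Springer, Berlin 1983.

\bibitem{H2} L.~H\"ormander: \emph{The Analysis of Linear Partial Differential Operators II}. Springer, Berlin 1983.

\bibitem{Kan} A.~Kaneko: Liouville type theorem for solutions of linear partial differential equations with constant coefficients. \emph{Ann. Polon. Math.} \textbf{74} (2000), 143--159.

\bibitem{KE} V.A.~Kondrat'ev, S.D.~\`Eidel'man: Positive solutions of linear partial differential equations. \emph{Tr. Mosk. Mat. Obs.} \textbf{31} (1974), 85--146.

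\bibitem{MS} I.~Molchanov, K.~Stucki: Stationarity of multivariate particle systems. \emph{Stochastic Process. Appl.} \textbf{123} (2013); arXiv:1201.4765.

\bibitem{NS} P.~Ney, F.~Spitzer: The Martin boundary for random walk. \emph{Trans. Amer. Math. Soc.} \textbf{121} (1966), 116--132.

\bibitem{PEK} T.G.~Pletneva, S.D.~\`Eidel'man, V.A.~Kondrat'ev: On positive solutions of elliptic equations. \emph{Math. USSR-Sb.} \textbf{14} (1971), 587--613.

\bibitem{Ru} W.~Rudin: \emph{Functional Analysis}. McGraw-Hill, New York 1973.
\end{thebibliography}

\end{document}
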